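# Confining Strings of Arbitrary Weight in Softly Broken $\mathcal N=2$ $SU(N)$ Yang–Mills Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** The non-universal correction to the Douglas–Shenker sine formula has been calculated for the $N-1$ strings whose sources are fundamental weights. We obtain the leading correction to the additive tension for every weight. When the fluxes have both signs, the relative correction is $1/\log(\Lambda/|m|)$, much larger than the known one. When they have one sign, it is of second order in the adjoint mass $m$, and we express it through the BPS profiles alone. Strings of different $U(1)$ factors then have positive interaction energy at contact, yet always bind, forming molecules without axial symmetry. As $m\to0$ the tension is strictly subadditive, so that each weight is confined by a single string. Binding is also established without expanding in the mixing of the $U(1)$ factors.

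## 1. Confining strings of softly broken $\mathcal N=2$ Yang–Mills theory

The $\mathcal N=2$ $SU(N)$ theory perturbed by $m\,{\rm Tr}\,\Phi^2$, with $|m|\ll\Lambda$, confines through monopole condensation in a dual $U(1)^{N-1}$ theory. A source of weight $\sum_k n_k\omega_k$ produces a flux $2\pi n_k$ in the $k$-th factor. Let $T(n)$ be the lowest tension with these fluxes. For the unit vectors $n=e_k$, Douglas and Shenker [1] found at lowest order (we normalize as in [2])

$$T_k=8\sqrt2\,\pi\,|m|\Lambda\,\sin\frac{\pi k}{N}.\tag{1.1}$$

Auzzi and Konishi [3], and Konishi [4], showed that $T(e_k)$ acquires an $O(m^2)$ term that violates the sine formula. They built on the $SU(2)$ analyses of Hou [5] and of Vainshtein and Yung [6].

Most sources are not of this kind. The $j$-th color of a quark has $n=e_j-e_{j-1}$, the state $q_2\cdots q_{k+1}$ discussed in [4] has $n=e_{k+1}-e_1$, and the highest weight of the adjoint has $n=e_1+e_{N-1}$. Their tensions depend on the off-diagonal gauge couplings, which could be dropped in [3,4].

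Edelstein et al. [7] kept these couplings but only the linear superpotential. They found a repulsion between different factors when a misaligned cubic perturbation is added. Bound states of oppositely oriented strings were predicted in a theory with flavors by Marshakov and Yung [8], and binding by kinetic mixing is familiar for dark strings [9]. Auzzi, Eto and Vinci [10] studied the forces induced by adjoint masses in a $U(2)$ theory, numerically and at long distance. We know of no calculation of $T(n)$ for general $n$.

We determine it in Eqs. (3.2), (3.4) and (3.7). The outcome is summarized in Table 1, where $L\simeq\frac12\log(\Lambda/|m|)$.

**Table 1.** Composite strings at fixed $N$ and $n$, for $m\to0$.

| Fluxes | Binding energy | Shape |
|---|---|---|
| both signs | $\sim\lvert m\rvert\Lambda/L$ | coaxial |
| one sign, one factor | $\sim\lvert m\rvert^2/L$ | coaxial |
| one sign, several factors | $\sim\lvert m\rvert^2/L^2$ | no axial symmetry |

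As in [3–6], tensions are computed from the classical low-energy theory. We use ordinary degenerate perturbation theory, in which the first nonvanishing perturbation is minimized over the moduli of the unperturbed strings (cf. [11]). The minimizations are carried out without assuming axial symmetry.

## 2. Vortices in the dual theory

### 2.1 *The energy*

The expansion of $\langle{\rm Tr}\,\Phi^2\rangle$ is known to second order [1,3]. After phases are absorbed, it gives

$$W=\sum_k\Big(\sqrt2\,a_kM_k\tilde M_k-\frac{\xi_k}{\sqrt2}\,a_k+\frac\eta2a_k^2\Big),\qquad \xi_k=\frac{T_k}{2\pi},\qquad \eta=\frac{|m|}{N}.$$

The matrix of inverse squared couplings $g={\rm Im}\,\tau_D/4\pi$ is, from Eq. (1.10) of [12],

$$8\pi^2g_{kl}=t_{kl}\equiv\log\frac{\sin^2\frac{\pi(k+l)}{2N}}{\sin^2\frac{\pi(k-l)}{2N}}>0\quad(k\ne l),\qquad 8\pi^2g_{kk}=L+O(1).\tag{2.1}$$

The logarithm $L$ is cut off at the masses generated by the condensate. We write $K=g^{-1}$ and $g_0=L/8\pi^2$.

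Set $M_k=\tilde M_k^\dagger=\phi_k/\sqrt2$, take $a_k$ real, and rescale it by $1/\sqrt2$. The omitted fields vanish on BPS strings and are odd under the symmetry $M\leftrightarrow\tilde M^\dagger$, $a\to\bar a$, so they are not sourced. With $\rho_k=\xi_k-|\phi_k|^2$ and $B_k=F^k_{12}$, the energy per unit length is

$$E=\int d^2x\Big[\tfrac12B\cdot gB+\tfrac12\partial_ia\cdot g\,\partial_ia+\sum_k\big(|D\phi_k|^2+a_k^2|\phi_k|^2\big)+\tfrac12(\rho-\eta a)\cdot K(\rho-\eta a)\Big].\tag{2.2}$$

Define $y=K(\rho-\eta a)$ and $\mathcal L=-g\nabla^2+2\,{\rm diag}\,|\phi_k|^2$. Completing the squares gives

$$E=2\pi\,\xi\cdot n+\int\Big[\sum_k|(D_1+iD_2)\phi_k|^2+\tfrac12(B-y)\cdot g(B-y)+\tfrac12a\cdot\mathcal La-\eta\,a\cdot B\Big].\tag{2.3}$$

For $\eta=0$ and all $n_k\ge0$ the minima are BPS. Write $|\phi_k|^2=\xi_ke^{-w_k}$, and let $\nu_k$ be $2\pi$ times the sum of delta functions at the zeros of $\phi_k$. The BPS equations are

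$$B=\nu+\tfrac12\nabla^2w,\qquad gB=\rho .\tag{2.4}$$

For any positive definite $g$ and any choice of zeros, there is a unique solution approaching the vacuum, and the approach is exponential [13].

### 2.2 *The second-order potential*

For small $\eta$, Eq. (2.3) gives $a=\eta\mathcal L^{-1}B$. The other fields shift by $O(\eta^2)$, which affects $E$ only at $O(\eta^4)$. Hence

$$T(n)=2\pi\,\xi\cdot n+\min V+\dots,\qquad V=-\frac{\eta^2}{2}\int B\cdot\mathcal L^{-1}B,\tag{2.5}$$

where the minimum is over the positions of the zeros.

The operator $\mathcal L$ need not be inverted. At fixed zeros, with $B=\nu+\frac12\nabla^2w$ and $F(w)=w-1+e^{-w}\ge0$, consider

$$S[w]=-\frac1{2\pi}\sum_{k,l}g_{kl}C_{kl}+\sum_k\xi_k\!\int\! F(w_k),\qquad C_{kl}=\iint B_k(x)B_l(x')\log|x-x'|.\tag{2.6}$$

This is a version of the Taubes action, whose on-shell value is known to give the Kähler potential of the moduli space [14]. Since $\int\log|x-x'|\,\delta B(x')=\pi\,\delta w(x)$, its variation is $\int(\rho-gB)\cdot\delta w$, and its Hessian is $\frac12\mathcal L>0$. Its minimum $S(g)$ is therefore attained on the BPS solution.

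Vary $g$ in the direction of a symmetric matrix $X$. Equation (2.4) gives $\mathcal L\,\partial_Xw=2XB$, and so

$$\partial_XS=-\frac1{2\pi}\sum_{k,l} X_{kl}C_{kl},\qquad \partial_X\partial_{X'}S=-2\int XB\cdot\mathcal L^{-1}X'B .\tag{2.7}$$

Let a dot denote $d/d\epsilon$ under $g\to g+\epsilon\mathbf 1$. Comparison with (2.5) yields

$$V=\frac{\eta^2}{4}\,\ddot S .\tag{2.8}$$

This holds for every coupling matrix and every arrangement of the zeros.

If all zeros are at the origin, $g\to\lambda g$ simply dilates the solution by $\sqrt\lambda$. This adds $2\pi^2n_kn_l\log\lambda$ to $C_{kl}$, so $\partial_{g}\partial_XS=-\pi\,n\cdot Xn$. The Cauchy–Schwarz inequality for the form (2.7), applied to the directions $\mathbf 1$ and $g$, gives

$$V_{\rm coaxial}\le-\frac{\pi\eta^2}{4}\,\frac{(n\cdot n)^2}{n\cdot gn},\tag{2.9}$$

with equality when $gB$ is a constant multiple of $B$.

### 2.3 *Concentration of flux*

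Consider a single $U(1)$ with $g=\xi=1$ and $p$ zeros $z_r$:

$$-\nabla^2w+2b=4\pi\sum_{r=1}^p\delta(x-z_r),\qquad b=1-e^{-w}>0 .$$

We allow the zeros to lie on several disjoint copies of the plane, to represent groups at infinite distance. Let $w_p,b_p$ be the radial solution with coincident zeros. A star denotes the decreasing rearrangement, regarded as a function of the area $s$.

**Lemma.** *Let $\psi>0$ decay at infinity and have $\psi^*$ strictly decreasing. Then $\int b\,\psi\le\int_0^\infty b_p^*\psi^*ds$, strictly unless the zeros coincide.*

The proof uses Talenti's method [15]. Put $J(s)=\int_0^sb^*$. A set $\{w>\tau\}$ of area $s$ contains all the zeros, so $\oint|\nabla w|=4\pi p-2J(s)$ on its boundary. The isoperimetric and Cauchy–Schwarz inequalities and the coarea formula give

$$4\pi s\le\oint|\nabla w|\oint\frac1{|\nabla w|}=(4\pi p-2J)\Big(-\frac{ds}{d\tau}\Big),$$

with equality for $w_p$. Hence $\Delta=J-J_p$ satisfies

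$$\frac{d}{ds}(w^*-w_p^*)\ge\frac{\Delta}{2\pi s}.$$

Now $\Delta$ vanishes at $s=0$ and $s=\infty$, and $\Delta'$ has the sign of $w^*-w_p^*$. At a positive maximum of $\Delta$ we would have $w^*=w_p^*$, and then $\Delta'>0$ just to its right. This is impossible, so $\Delta\le0$.

If $\Delta\equiv0$, the isoperimetric inequality is saturated and the sets $\{w>\tau\}$ are discs. Taking $\tau$ large, this forces the zeros to coincide. Finally, the Hardy–Littlewood inequality gives $\int b\psi\le\int b^*\psi^*ds=\int J\,(-d\psi^*)$, which proves the Lemma. ∎

We also need the size of the radial vortex, which follows from a known sum rule [16]. The function $\alpha=-rw_p'/2$ obeys $\alpha(0)=p$ and $\alpha'=-rb_p$, so $(\alpha^2)'=r^2F(w_p)'$. Integration gives $\int F(w_p)=\pi p^2$. Since $w_p=F(w_p)+b_p$,

$$\int r^2b_p=2\int w_p=2\pi p\,(p+2).\tag{2.10}$$

## 3. Tensions for arbitrary weights

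Here $N$ and $n$ are fixed and $m\to0$. The off-diagonal part of $g$ is then a perturbation of relative size $1/L$. For $n_k\neq0$, define the normalized flux profiles and their overlaps by

$$\beta_k(x)=\frac{\kappa_k^2}{2\pi|n_k|}\,b_{|n_k|}(\kappa_k|x|),\qquad \kappa_k^2=\frac{4\pi T_k}{L},\qquad \varrho_{kl}(|R|)=\int\beta_k(x)\,\beta_l(x-R)\,d^2x .\tag{3.1}$$

Each $\varrho_{kl}$ is a radially decreasing probability density on the plane. Both kinds of correction are determined by it.

### 3.1 *Fluxes of both signs*

The leading effect arises at $\eta=0$. For diagonal $g$, each factor is separately BPS or anti-BPS, with $g_{kk}B_k={\rm sgn}(n_k)\rho_k$. The off-diagonal terms in (2.2) add, at first order,

$$\sum_{k<l}g_{kl}\int\Big(B_kB_l-\frac{\rho_k\rho_l}{g_{kk}g_{ll}}\Big)=-2\sum_{n_k>0>n_l}g_{kl}\int|B_k||B_l| .$$

Apply the Lemma to each of the two factors in turn. An overlap is largest precisely when the zeros of both factors all coincide. Every positive flux is paired with every negative one, and all $g_{kl}$ are positive. The unique minimum is therefore coaxial, and

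$$\boxed{\,T(n)=\sum_k|n_k|\,T_k-\sum_{n_k>0>n_l}t_{kl}\,|n_kn_l|\,\varrho_{kl}(0)+\dots\,}\tag{3.2}$$

The size of the correction can be bounded explicitly. With $p=|n_k|$ and $q=|n_l|$,

$$\frac2L\Big(\frac{p+2}{T_k}+\frac{q+2}{T_l}\Big)^{-1}\le\varrho_{kl}(0)\le\frac2L\min\Big(\frac{T_k}{p},\frac{T_l}{q}\Big).\tag{3.3}$$

The upper bound follows from $b_p\le1$. For the lower bound, a probability density not exceeding $\varrho(0)$ has $\langle\pi R^2\rangle\ge1/(2\varrho(0))$, and $\langle R^2\rangle$ is given by (2.10).

The relative correction is thus of order $1/L$, whereas that of [3,4] is of order $|m|/(\Lambda L)$. For example, the second color of an $SU(3)$ quark has

$$\frac{T(e_2-e_1)}{T(e_1)}=2-\frac{\log4}{\pi L}\int b_1^2\,d^2x+\dots$$

### 3.2 *Fluxes of one sign*

Take all $n_k\ge0$. The terms linear in $m$ are now additive for any $g$, and we must minimize $V$.

For diagonal $g$, $V$ is a sum over the factors. In the units of Section 2.3, each factor contributes $-\eta^2Q/2$, where

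$$Q=\max_a\int\big[\,2b\,(a+a^2)-|\nabla a|^2-2a^2\big].$$

The maximizing $a$ is positive and real analytic, so $a^*$ is strictly decreasing. Replace $a$ by its radial rearrangement and $b$ by $b_p$. The gradient integral does not increase, by the Pólya–Szegő inequality, and $\int a^2$ is unchanged. By the Lemma, the first term increases strictly unless the zeros coincide.

The strings of each factor therefore merge. Equation (2.9) is an equality in this case, and gives

$$T(p\,e_k)=p\,T_k-\frac{2\pi^3p^2|m|^2}{N^2L}+\dots\tag{3.4}$$

For $p=1$ this has the form found in [3,4], with $\pi/4$ in place of the constant $6.04$ taken there from [5]. A factor of four comes from the convention $W=\eta a^2$ in [5]; the remainder is a disagreement with its numerical value. The coefficient can be checked directly, since $a=-\eta\,rw'/4g$ solves $\mathcal La=\eta B$.

The centers $z_k$ of the different factors are still free, and are fixed at first order in the mixing. By (2.7) and (2.8), each pair contributes

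$$V_{kl}=-\frac{\eta^2}{4\pi}\,g_{kl}\,\ddot C_{kl},$$

evaluated on the decoupled radial solutions. Under $g_0\to g_0+\epsilon$, both profiles dilate about their own centers by $(1+\epsilon/g_0)^{1/2}$. Let $R=|z_k-z_l|$. Averaging the logarithm over angles gives

$$C_{kl}=4\pi^2n_kn_l\int d^2x\;\varrho_{kl}(|x|)\,\log\max\Big(R,\ |x|\sqrt{1+\epsilon/g_0}\Big).$$

Put $s=\pi R^2$ and $P(s)=\int_{|x|>R}\varrho_{kl}\,d^2x$. Then

$$\dot C_{kl}=\frac{2\pi^2n_kn_l}{g_0+\epsilon}\,P\Big(\frac{g_0\,s}{g_0+\epsilon}\Big),\qquad \ddot C_{kl}\Big|_{\epsilon=0}=-\frac{2\pi^2n_kn_l}{g_0^2}\,\frac{d(sP)}{ds}.\tag{3.5}$$

The shape of the pair potential is thus

$$v_{kl}(R)=\frac{d(sP)}{ds}=\int_{|x|>R}\varrho_{kl}\,d^2x-\pi R^2\varrho_{kl}(R),\tag{3.6}$$

and the tension is

$$\boxed{\,T(n)=\sum_kT(n_ke_k)+\frac{4\pi^3|m|^2}{N^2L^2}\,\min_{\{z_k\}}\sum_{k<l}t_{kl}\,n_kn_l\,v_{kl}(|z_k-z_l|)+\dots\,}\tag{3.7}$$

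The first sum includes all corrections involving only one of the strings, so the second term is the leading binding energy between factors.

Because $v_{kl}$ is a total derivative in $s$, it has three exact properties, whatever the windings and the ratio $T_k/T_l$:

$$v_{kl}(0)=1,\qquad\int v_{kl}\,d^2R=0,\qquad\int R^2v_{kl}\,d^2R=-\frac1\pi\int_0^\infty sP\,ds<0 .\tag{3.8}$$

Two superposed strings of different factors cost more than two distant ones. But the potential has zero mean, so it is negative somewhere, and its minimum lies at a finite nonzero separation.

The same holds for more factors. Split them into two groups and translate one rigidly by $R$. The interaction between the groups is a positive combination of functions $v_{kl}(|R+d_{kl}|)$. By (3.8), each has a negative second moment in $R$, independent of the offset $d_{kl}$. The interaction is therefore negative for some $R$.

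By induction on the number of factors, the minimum in (3.7) is negative and is attained at finite distances. A coaxial arrangement gives a positive value, so *the string of lowest tension is not axially symmetric.*

The $SU(2)$ vacuum is a type I superconductor [5,6]. For $N\ge3$, strings of different factors behave instead as in the semi-Meissner, or "type-1.5", regime of Babaev and Speight [17].

### 3.3 *Stability against decay into a bundle*

For any nonzero $n',n''$ and sufficiently small $m$,

$$T(n'+n'')<T(n')+T(n'').\tag{3.9}$$

Up to an overall change of sign, there are four cases.

1. If $n_k'n_k''<0$ for some $k$, the inequality holds already for $\sum_k|n_k|T_k$.
2. If no flux cancels and $n'+n''$ has both signs, the two distant strings form a non-coaxial configuration. By Section 3.1, it has strictly less binding energy than the coaxial one.
3. If $n',n''\ge0$ share a factor, the inequality follows from the $p^2$ in (3.4).
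4. If $n',n''\ge0$ have no factor in common, it follows from the translation argument of Section 3.2.

## 4. Binding at finite mixing

The mixing is only logarithmically small, and the expansion of Section 3 is not uniform in $N$. We now drop that expansion. Let $g$ be *any* positive definite matrix with positive entries, as in (2.1). We prove two statements.

**(a)** If $n$ has both signs, then $T(n)<\sum_k|n_k|T_k$.

**(b)** For $n\ge0$, the minimum $V_n$ of $V$ is attained, and $V_{n'+n''}<V_{n'}+V_{n''}$ for all nonzero $n',n''\ge0$.

Both come from exchange of the lightest mode, in the spirit of the point-source picture of vortex forces [18].

### 4.1 *The lightest mode*

Regard $\xi$ as a diagonal matrix. The squared masses at $\eta=0$ are the eigenvalues of $2K\xi$. Its inverse $\frac12\xi^{-1}g$ has positive entries. By the Perron–Frobenius theorem, the smallest eigenvalue $\mu^2$ is simple and has an eigenvector $u$ with positive components.

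Normalize $u\cdot\xi u=1$. Then $d(2/\mu^2)/d\epsilon=u\cdot u$, so $d\mu^2/d\epsilon\neq0$. Below, $\mu'$ is any number smaller than $\mu$ and close to it.

Equation (2.4) can be written

$$(-\nabla^2+2K\xi)\,w=2\nu+2K\xi\,F(w).$$

Thus $w$ and its $\epsilon$-derivatives are $O(e^{-\mu'r})$, while $F(w)$ is $O(e^{-2\mu'r})$. Let $\tilde f(\lambda)=\int e^{\lambda x^1}f\,d^2x$. Projecting on $u$ and using $\rho=\xi(w-F)$ gives

$$\tilde\rho(\lambda)=\frac{q(\lambda)}{\mu^2-\lambda^2}\,\xi u+\text{regular},\qquad q(\lambda)=u\cdot\xi\,\big(2\tilde\nu+\mu^2\tilde F\big)>0 .$$

Here "regular" means analytic near $\lambda=\pm\mu$. Every BPS string thus has a strictly positive charge $q$ under the lightest mode.

Take two BPS solutions, the second displaced by $R$. Define

$$Y(R)=\int\rho^{(1)}\cdot\big(2K-\xi^{-1}\nabla^2\big)\rho^{(2)},\qquad \sigma_k=\rho^{(1)}_k\rho^{(2)}_k/\xi_k .$$

Then $\|\sigma\|_{L^2}=O(e^{-\mu'|R|})$. Since $(2K-\lambda^2\xi^{-1})\xi u=(\mu^2-\lambda^2)u$, the transform of $Y$ with respect to $R$ is

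$$\tilde Y(\lambda)=\frac{q^{(1)}(\lambda)\,q^{(2)}(-\lambda)}{\mu^2-\lambda^2}+\text{regular}.\tag{4.1}$$

### 4.2 *Fluxes of both signs*

Let the two solutions carry the positive and negative parts of $n$. Use the trial fields

$$\phi_k=\phi_k^{(1)}\bar\phi_k^{(2)}/\sqrt{\xi_k},\qquad A=A^{(1)}-A^{(2)},\qquad a=0,$$

for which $\rho=\rho^{(1)}+\rho^{(2)}-\sigma$.

In (2.2), the magnetic and potential terms $\mp\rho^{(1)}\cdot K\rho^{(2)}$ cancel. The mixed gradient term vanishes, because one factor of $\phi_k$ is covariantly holomorphic and the other antiholomorphic. The remaining interaction density is

$$-\sum_k\frac{\rho_k^{(2)}}{\xi_k}\Big(|D\phi_k^{(1)}|^2+B_k^{(1)}\rho_k^{(1)}\Big)-(1\leftrightarrow2)+\tfrac12\sigma\cdot K\sigma .$$

A BPS solution satisfies $|D\phi_k|^2+B_k\rho_k=\xi_kB_k-\frac12\nabla^2\rho_k$. Therefore, exactly,

$$E(R)-\sum_k|n_k|T_k=-Y(R)+\tfrac12\int\sigma\cdot K\sigma .\tag{4.2}$$

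Integrate (4.2) against $e^{\lambda R^1}$ and let $\lambda\uparrow\mu$. The last term stays bounded, and the first tends to $-\infty$ by (4.1). The left side is thus negative for some $R$, which proves (a).

### 4.3 *Fluxes of one sign*

Now insert $w^{(1)}+w^{(2)}$ into (2.6). This gives $S^{(1)}+S^{(2)}+Z(R)$, where

$$Z=-\frac1\pi\iint B^{(1)}(x)\cdot gB^{(2)}(x')\log|x-x'|+\int\sum_k\sigma_k,\qquad -\nabla_R^2Z=Y .$$

At large $R$, the part of $Z$ that does not decay exponentially is the Coulomb energy of $\nu^{(1)}$ and $\nu^{(2)}$. It is linear in $\epsilon$, so $\ddot Z=O(e^{-\mu'|R|})$.

The exact solution is $w^{(1)}+w^{(2)}+h$, with $\mathcal Lh=2\sigma+O(h^2)$. The operator $\mathcal L^{-1}$ is bounded uniformly in $R$, because $|\phi_k|^2\ge\xi_k/2$ outside two discs of fixed radius. By iteration, $h$ and its first two $\epsilon$-derivatives are $O(e^{-\mu'|R|})$ in $H^2$.

Since $S$ is stationary at the exact solution, its error is quadratic in $h$. Equation (2.8) then gives

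$$V(R)-V^{(1)}-V^{(2)}=\frac{\eta^2}{4}\ddot Z(R)+O(e^{-2\mu'|R|}).\tag{4.3}$$

The transform of $\ddot Z$ is $-\lambda^{-2}\,\partial_\epsilon^2\tilde Y$. By (4.1), as $\lambda\uparrow\mu$ it behaves as

$$-\frac{2\,q^{(1)}q^{(2)}}{\lambda^2}\,\frac{(d\mu^2/d\epsilon)^2}{(\mu^2-\lambda^2)^3}\longrightarrow-\infty ,$$

while the transform of the remainder in (4.3) stays bounded. Hence any two BPS configurations have negative interaction energy at some displacement.

Statement (b) follows by induction on $\sum_kn_k$. The case of one zero is trivial. If the minima exist for all smaller totals, placing two minimizers at a suitable displacement gives the strict inequality. A minimizing sequence then cannot break into receding groups, since $V$ would tend to the sum of their values. It stays bounded up to translations, and the minimum is attained.

### 4.4 *The adjoint string of $SU(3)$*

For $N=3$ the loss of axial symmetry also holds at finite mixing. Here $\xi_1=\xi_2$ and $g_{11}=g_{22}$, so the coaxial $(p,p)$ solution has $B_1=B_2$, and (2.9) is an equality for it. Applying (2.9) also to $(p,0)$ and $(0,p)$,

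$$V_{\rm coaxial}=-\frac{\pi\eta^2p^2}{2(g_{11}+g_{12})}>-\frac{\pi\eta^2p^2}{2g_{11}}\ge V_{(p,0)}+V_{(0,p)}>V_{(p,p)} .$$

The last step is statement (b). For every $g_{12}>0$ the string is bound and is not coaxial. The adjoint string is the case $p=1$.

## 5. Remarks

(i) The lightest string of $N$-ality $k$ is still $e_k$, or $-e_{N-k}$, as $m\to0$. This follows from $|\sin(x+y)|<|\sin x|+|\sin y|$ for nonzero sines. The other strings are stable within the Abelian theory by (3.9). In the full theory they can decay through the production of heavy $W$ pairs, a tunnelling process of the kind studied in [19].

(ii) The molecules (3.7) break rotations about the string axis. Their orientation is a classically massless worldsheet field, in addition to the two translations.

(iii) The $U(1)$ factors decouple when $g$ is diagonal. A loop correction to the binding between factors therefore contains both a mixing insertion and a further power of $1/L$, and does not change the terms shown in (3.2) and (3.7). Section 4 concerns the classical functional (2.2) and includes no loop corrections.

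(iv) The equilibrium distances in (3.7) are fixed by the standard profiles $b_p$, but we have not evaluated them numerically. All results assume $|m|\ll\Lambda$, and they do not determine the tensions in the pure $\mathcal N=1$ limit.

## References

1. M. R. Douglas and S. H. Shenker, Nucl. Phys. B447 (1995) 271, hep-th/9503163.
2. A. Hanany, M. J. Strassler and A. Zaffaroni, Nucl. Phys. B513 (1998) 87, hep-th/9707244.
3. R. Auzzi and K. Konishi, hep-th/0205172.
4. K. Konishi, *Non-Abelian Monopoles, Vortices and Confinement*, hep-th/0208222.
5. X. Hou, Phys. Rev. D63 (2001) 045015, hep-th/0005119.
6. A. Vainshtein and A. Yung, Nucl. Phys. B614 (2001) 3, hep-th/0012250.
7. J. D. Edelstein, W. García Fuertes, J. Mas and J. Mateos Guilarte, Phys. Rev. D62 (2000) 065008, hep-th/0001184.
8. A. Marshakov and A. Yung, hep-th/0202172.
9. B. Hartmann and F. Arbabzadah, arXiv:0904.4591.
10. R. Auzzi, M. Eto and W. Vinci, arXiv:0709.1910.
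11. D. Stuart, Commun. Math. Phys. 159 (1994) 51.
12. E. D'Hoker, T. T. Dumitrescu, E. Gerchkovitz and E. Nardoni, arXiv:2012.11843.
13. C. H. Taubes, Commun. Math. Phys. 72 (1980) 277; Y. Yang, J. Funct. Anal. 170 (2000) 1.
14. H.-Y. Chen and N. S. Manton, hep-th/0407011.
15. G. Talenti, Ann. Scuola Norm. Sup. Pisa 3 (1976) 697.
16. N. S. Manton and S. M. Nasir, Nonlinearity 12 (1999) 851.
17. E. Babaev and J. M. Speight, Phys. Rev. B72 (2005) 180502.
18. J. M. Speight, Phys. Rev. D55 (1997) 3830.
19. M. Shifman and A. Yung, hep-th/0205025.
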